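\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title[Finite heat kernels on the integers]
{Finite heat kernels on the integers from a single Bessel function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be obtained from the second difference operator by $R$ Darboux
transformations at one end of the spectrum and $S$ at the other, and let
$T=\max(R,S)$. Gr\"unbaum and Iliev proved that the heat kernel of $L$ is
$e^{-2t}$ times a finite sum of Bessel functions, with coefficients that are
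polynomials in $t$ of degree at most $2T-1$.

We give a short proof which uses nothing about $L$ except the factorizations
that define it. Apart from the factor $e^{-2t}$, each entry of the kernel is
an explicit polynomial in $d/dt$ applied to the one function $t^TI_T(2t)$.
This also lowers the bound on the degree to $T$.
\end{abstract}

\maketitle

\section{Finite heat kernel expansions}

For small $t$, the heat kernel of $d^2/dx^2+V$ on the real line is a Gaussian
times an asymptotic power series in $t$. The series terminates exactly when
$V$ comes from the zero potential by rational Darboux transformations, see
\cite{I1}.

On the integers one starts from $L_0=\La-2+\La^{-1}$, where
$\La f(n)=f(n+1)$. Its heat kernel is $e^{-2t}I_{n-m}(2t)$, with $I_k$ the
modified Bessel function. Let $L_{R,S}$ be the result of $R$ Darboux steps at
the end $0$ of the spectrum of $L_0$, followed by $S$ steps at the end $-4$,
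and put $T=\max(R,S)$. Gr\"unbaum and Iliev \cite[Theorem 5.1]{GI} showed
that, for $T\geq 1$, the heat kernel of $L_{R,S}$ has the form
\begin{equation}\label{1.1}
u(n,m,t)=e^{-2t}\sum_{j}\beta_j(n,m,t)\,I_j(2t),
\end{equation}
where the sum is finite and the $\beta_j$ are polynomials in $t$ of degree at
most $2T-1$.

Their proof takes from \cite{HI} the wave functions of $L_{R,S}$, the
commutative ring of difference operators containing it, and an orthogonality
relation which rests on the bilinear identities and on the cusps of the
spectral curve. It then constructs special elements of the ring by
interpolation, and sums infinite series of Bessel functions. Later Iliev
\cite{I2} expressed the heat coefficients of a general second-order difference
operator through the wave functions of the Toda hierarchy. He showed that two
Bessel functions suffice in \eqref{1.1}, and that this property characterizes
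the operators $L_{R,S}$. Haine \cite{H} used Sato theory to treat discrete
heat equations attached to Toda solitons.

The aim of this note is to prove \eqref{1.1} without this machinery, by way of
the closed formula
\begin{equation}\label{1.2}
u(n,m,t)=\frac{T!}{(2T)!}\,e^{-2t}\,g_{nm}(\pd_t)\big[t^TI_T(2t)\big],
\end{equation}
in which $g_{nm}$ is a polynomial read off from the Darboux factors. The
product of these factors is a constant coefficient operator. It has an upper
and a lower triangular inverse, and each inverse yields a contour integral for
$u$. The two integrals are exchanged by $x\mapsto x^{-1}$, and their average
is \eqref{1.2}.

Several of the ingredients are known. The intertwining relations of
Lemma~\ref{le2.1} are standard, see \cite{HI}. Working with both kinds of
triangular matrices is familiar from the Toda hierarchy \cite{UT}. The first
of our two integrals corresponds to \cite[(5.3)]{GI}, although we obtain it
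differently. Transporting a resolvent or a propagator by intertwining operators
is also an established idea, see \cite{D,PSG} and the suggestion of the referee
of \cite{GI}, to which we return at the end.

The simplest case shows what \eqref{1.2} looks like. Let $\tau_n=n+\delta$
with $\delta\notin\Z$. Then $L_0=P_0Q_0$ and $L_{1,0}=Q_0P_0$, where
\begin{equation}\label{1.3}
P_0=1-\frac{\tau_{n-1}}{\tau_n}\La^{-1},\qquad
Q_0=\La-\frac{\tau_{n+1}}{\tau_n},
\end{equation}
and on the diagonal the heat kernel of $L_{1,0}$ is
\begin{equation}\label{1.4}
u(n,n,t)=\frac{e^{-2t}}{2}\,(\pd_t+2)
\Big(\pd_t-2-\frac{1}{\tau_n\tau_{n+1}}\Big)\big[tI_1(2t)\big].
\end{equation}

Section 2 contains two lemmas on the Darboux factors, and Section 3 evaluates
one integral. In Section 4 we prove Theorem~\ref{th4.1}, which gives
\eqref{1.2} and \eqref{1.1}. These three sections are self-contained.
Section 5 is a supplement, not needed for the theorem, in which we recover the
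form with two Bessel functions.

\section{Darboux transformations and intertwining operators}

We identify the operator $\sum_ja_j(n)\La^j$ with the doubly infinite matrix
whose $(n,n+j)$ entry is $a_j(n)$. It has \emph{support in} $[j_1,j_2]$ if
only the powers $j_1\leq j\leq j_2$ occur. In each product below, all factors
but at most one have support in a finite interval. Hence all sums are finite
and the products are associative.

It is convenient to add $2$ to every operator, so we put
$A_0=L_0+2=\La+\La^{-1}$. Let $N=R+S$, let $c_r=2$ for $0\leq r<R$, and let
$c_r=-2$ for $R\leq r<N$. The Darboux process is a chain of factorizations
\begin{equation}\label{2.1}
A_r-c_r=P_rQ_r,\qquad A_{r+1}-c_r=Q_rP_r,\qquad r=0,\dots,N-1,
\end{equation}
where $P_r$ has support in $[-1,0]$ and $Q_r$ has support in $[0,1]$. By
definition $L_{R,S}=A-2$, where $A=A_N$. We allow any such chain with complex
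coefficients. Set
\begin{equation}\label{2.2}
Q=Q_{N-1}\cdots Q_0,\qquad
P=(A_0-2)^{T-R}(A_0+2)^{T-S}\,P_0\cdots P_{N-1}.
\end{equation}
These operators have supports in $[0,N]$ and $[-2T,2T-N]$, respectively.

\begin{Lemma}\label{le2.1}
We have $AQ=QA_0$ and $PQ=(A_0^2-4)^T$.
\end{Lemma}

\begin{proof}
By \eqref{2.1}, $A_{r+1}Q_r=Q_rP_rQ_r+c_rQ_r=Q_rA_r$. Iterating, we get
$A_rQ_{r-1}\cdots Q_0=Q_{r-1}\cdots Q_0A_0$, which for $r=N$ is the first
identity. It also gives
\begin{equation*}
P_rQ_rQ_{r-1}\cdots Q_0=Q_{r-1}\cdots Q_0\,(A_0-c_r).
\end{equation*}
Using this for $r=N-1,\dots,0$ in turn, we find
$P_0\cdots P_{N-1}Q=(A_0-2)^R(A_0+2)^S$. The second identity follows.
\end{proof}

\begin{Lemma}\label{le2.2}
If $H$ is an upper or a lower triangular matrix such that $H(A_0^2-4)^T=1$,
then $QHP=1$.
\end{Lemma}

\begin{proof}
The coefficients of $\La^{-2T}$ and $\La^{2T}$ in $PQ=(A_0^2-4)^T$ equal $1$,
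and they are products of the outermost coefficients of $P$ and $Q$. Hence the
entries $Q_{jj}$ and $Q_{j,j+N}$ are nonzero for every $j\in\Z$.

Let $X=QHP-1$, so that $XQ=QH(PQ)-Q=0$. Suppose that $X$ has a nonzero row
$y$. If $H$ is upper triangular, then $y$ has a first nonzero entry $y_j$, and
$(yQ)_j=y_jQ_{jj}\neq0$. If $H$ is lower triangular, then $y$ has a last
nonzero entry $y_j$, and $(yQ)_{j+N}=y_jQ_{j,j+N}\neq0$. Either case
contradicts $XQ=0$.
\end{proof}

\section{An integral for the Bessel functions}

From now on we write
\begin{equation*}
\la=x+x^{-1},\qquad s=x-x^{-1},\qquad
\langle f\rangle=\frac{1}{2\pi i}\oint_{|x|=1/2}f(x)\,\frac{dx}{x}.
\end{equation*}
Thus $s^2=\la^2-4$, $x\la'=s$, $xs'=\la$ and $\langle xf'\rangle=0$, where the
prime denotes $d/dx$. The Bessel functions are given by
\begin{equation*}
I_k(2t)=\langle x^ke^{t\la}\rangle
=\sum_{j\geq0}\frac{t^{2j+|k|}}{j!\,(j+|k|)!},\qquad k\in\Z.
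\end{equation*}
The integral and the series show, respectively, that
\begin{align}
\pd_tI_k(2t)&=I_{k-1}(2t)+I_{k+1}(2t),\label{3.1}\\
\pd_t\big[t^kI_k(2t)\big]&=2t^kI_{k-1}(2t)\qquad(k\geq1).\label{3.2}
\end{align}
The next formula is a version of Hankel's loop integral \cite[\S6.1]{W}.

\begin{Proposition}\label{pr3.1}
For every integer $T\geq0$,
\begin{equation}\label{3.3}
\langle s^{-2T}e^{t\la}\rangle=\frac{T!}{(2T)!}\,t^TI_T(2t).
\end{equation}
\end{Proposition}

\begin{proof}
Call the left-hand side $\Phi_T(t)$. The case $T=0$ is the definition of
$I_0$. For $T\geq1$ we have $\Phi_T(0)=0$, since
$s^{-2T}=x^{2T}(1-x^2)^{-2T}$, and
\begin{equation*}
0=\big\langle x\,(s^{1-2T}e^{t\la})'\big\rangle
=t\,\Phi_{T-1}-(2T-1)\,\pd_t\Phi_T.
\end{equation*}
By \eqref{3.2}, the right-hand side of \eqref{3.3} satisfies the same
recursion and the same initial condition.
\end{proof}

\section{The heat kernel}

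The heat kernel $u(n,m,t)$ of $L=L_{R,S}$ is the solution of
\begin{equation}\label{4.1}
u_t=Lu,\qquad u(n,m,0)=\delta_{nm},
\end{equation}
whose entries are entire functions of $t$. There is at most one such solution,
because \eqref{4.1} forces $\pd_t^ku(n,m,0)=(L^k)_{nm}$ for all $k$. The
fundamental solution of \cite{GI} is entire in $t$, so it is this one. When
the coefficients of $L$ are bounded, $u$ is the matrix of $e^{tL}$ on
$l^2(\Z)$.

With $P$ and $Q$ as in \eqref{2.2}, consider the Laurent polynomial
\begin{equation}\label{4.2}
K_{nm}(x)=\sum_{j,l}Q_{nj}\,x^{j-l}\,P_{lm}.
\end{equation}
A Laurent polynomial invariant under $x\mapsto x^{-1}$ is a polynomial in
$\la$. We may therefore define a polynomial $g_{nm}$ by
\begin{equation}\label{4.3}
g_{nm}(\la)=\tfrac12\big(K_{nm}(x)+K_{nm}(x^{-1})\big).
\end{equation}

\begin{Theorem}\label{th4.1}
The heat kernel of $L_{R,S}$ is
\begin{equation}\label{4.4}
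u(n,m,t)=\frac{T!}{(2T)!}\,e^{-2t}\,g_{nm}(\pd_t)\big[t^TI_T(2t)\big],
\qquad T=\max(R,S).
\end{equation}
In particular, it is a finite sum $e^{-2t}\sum_j\beta_j(n,m,t)I_j(2t)$ in
which the $\beta_j$ are polynomials in $t$ of degree at most $T$, and hence of
degree at most $2T-1$ when $T\geq1$.
\end{Theorem}

\begin{proof}
Define two matrices $E^+(t)$ and $E^-(t)$ by
\begin{equation*}
E^{\pm}_{jl}(t)=\big\langle x^{\pm(j-l)}s^{-2T}e^{t\la}\big\rangle .
\end{equation*}
Multiplication by $A_0$, on either side, inserts a factor $\la$ in the
bracket. Since $(\la^2-4)^T=s^{2T}$, it follows that
\begin{equation*}
\pd_tE^\pm=A_0E^\pm,\qquad E^\pm(0)\,(A_0^2-4)^T=1.
\end{equation*}
The function $s^{-2T}$ is holomorphic in $|x|<1$, so $E^\pm_{jl}(0)=0$ when
$\pm(j-l)>0$. Thus $E^\pm(0)$ is triangular, and Lemmas \ref{le2.1} and
\ref{le2.2} give
\begin{equation*}
\pd_t(QE^\pm P)=QA_0E^\pm P=A\,(QE^\pm P),\qquad QE^\pm(0)P=1.
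\end{equation*}
As $L=A-2$, both matrices $e^{-2t}QE^\pm P$ are entire solutions of
\eqref{4.1}. In other words, for either sign,
\begin{equation}\label{4.5}
e^{2t}u(n,m,t)=\big\langle K_{nm}(x^{\pm1})\,s^{-2T}e^{t\la}\big\rangle .
\end{equation}
The average of these two formulas is
\begin{equation*}
e^{2t}u(n,m,t)=\big\langle g_{nm}(\la)\,s^{-2T}e^{t\la}\big\rangle
=g_{nm}(\pd_t)\,\big\langle s^{-2T}e^{t\la}\big\rangle ,
\end{equation*}
which is \eqref{4.4}, by Proposition~\ref{pr3.1}. Finally, by \eqref{3.1}, the
linear span of the functions $t^dI_j(2t)$ with $0\leq d\leq T$ and $j\in\Z$ is
stable under $\pd_t$. This proves the last assertion.
\end{proof}

Let us follow the construction for the operator of the introduction.

\begin{Example}\label{ex4.2}
Let $R=1$ and $S=0$, with the factors \eqref{1.3}. Then $T=1$, $Q=Q_0$ and
$P=(A_0+2)P_0$, so that
\begin{equation}\label{4.6}
K_{nm}(x)=(\la+2)\,x^{n-m}\Big(x-\frac{\tau_{n+1}}{\tau_n}\Big)
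\Big(1-\frac{\tau_m}{\tau_{m+1}}\,x^{-1}\Big).
\end{equation}
For $n=m$ this is already symmetric, and
\begin{equation*}
g_{nn}(\la)=(\la+2)\Big(\la-2-\frac{1}{\tau_n\tau_{n+1}}\Big).
\end{equation*}
Thus \eqref{4.4} becomes \eqref{1.4}. Carrying out the differentiations with
\eqref{3.1} and \eqref{3.2}, we obtain
\begin{equation*}
u(n,n,t)=e^{-2t}\Big[I_0(2t)
-\frac{t}{\tau_n\tau_{n+1}}\big(I_0(2t)+I_1(2t)\big)\Big],
\end{equation*}
in agreement with \cite[(1.6)]{GI}.
\end{Example}

\section{Reduction to two Bessel functions}

The number of terms produced by \eqref{4.4} may grow with $|n-m|$. As
mentioned above, Iliev \cite{I2} showed that two terms are enough. This too
follows from \eqref{4.5}, by the integration by parts known as Hermite
reduction.

\begin{Proposition}\label{pr5.1}
Fix $n$ and $m$, and let $k=n-m$. There are polynomials $a$ and $b$ of degree
at most $T$ such that
\begin{equation*}
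u(n,m,t)=e^{-2t}\big(a(t)I_k(2t)+b(t)I_{k+1}(2t)\big).
\end{equation*}
\end{Proposition}

\begin{proof}
Let $\cR_d$ be the space of rational functions whose only poles on the Riemann
sphere are at $\pm1$, of order at most $d$. Put
$J(\rho)=\langle x^k\rho\,e^{t\la}\rangle$, and call $\rho$ \emph{admissible}
if $x^{k-1}\rho\,e^{t\la}$ has zero residue at $1$ and at $-1$ for all $t$.

By the supports of $P$ and $Q$, the exponents of $x$ in $x^{-k}K_{nm}$ lie in
$[-2T,2T]$. Hence $\rho_0=x^{-k}K_{nm}s^{-2T}$ belongs to $\cR_{2T}$, and
$e^{2t}u=J(\rho_0)$. Substituting $x\mapsto x^{-1}$ in the lower case of
\eqref{4.5}, we see that $J(\rho_0)$ is unchanged if the contour is moved to
$|x|=2$. So the residues at $1$ and $-1$ add up to zero. They are polynomials
in $t$ multiplied by $e^{2t}$ and $e^{-2t}$ respectively, so both vanish, and
$\rho_0$ is admissible.

We show by induction on $d$ that, for admissible $\rho\in\cR_{2d}$, the
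integral $J(\rho)$ is a combination of $I_k(2t)$ and $I_{k+1}(2t)$ with
polynomial coefficients of degree at most $d$. If $d=0$, then $\rho$ is
constant and there is nothing to prove. Let $d\geq1$. Admissibility at $t=0$
says that $x^{k-1}\rho$ has meromorphic primitives $G_\pm$ near $\pm1$. Choose
$f\in\cR_{2d-1}$ with the same principal parts as $x^{-k}G_\pm$ and with
$f(0)=0$. Then $\rho-xf'-kf$ has no poles on the sphere, so it is a constant
$c$. Moreover $sf=\gamma x+\rho_1$, with $\gamma$ constant and
$\rho_1\in\cR_{2d-2}$. Therefore
\begin{equation*}
x^k\rho\,e^{t\la}=x\,(x^kf\,e^{t\la})'
+x^k(c-\gamma tx-t\rho_1)\,e^{t\la}.
\end{equation*}
Dividing by $x$ and taking residues at $\pm1$, we see that $\rho_1$ is
admissible. Applying $\langle\,\cdot\,\rangle$, we get
\begin{equation*}
J(\rho)=c\,I_k(2t)-\gamma t\,I_{k+1}(2t)-t\,J(\rho_1),
\end{equation*}
which completes the induction.
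\end{proof}

For the kernel \eqref{4.6} a single step is enough. One finds
\begin{equation*}
f=\frac{x}{\tau_n\tau_{m+1}(x-1)},\qquad
c=\frac{\tau_{n+1}\tau_m}{\tau_n\tau_{m+1}},\qquad
\gamma=\rho_1=\frac{1}{\tau_n\tau_{m+1}},
\end{equation*}
which gives \cite[(1.6)]{GI} for all $n$ and $m$.

We end with the question raised by the referee of \cite{GI}, who asked for a
proof based on the identity
\begin{equation*}
e^{tQ_0P_0}=1+Q_0\Big(\int_0^te^{\sigma P_0Q_0}\,d\sigma\Big)P_0.
\end{equation*}
The proof of Theorem~\ref{th4.1} can be read in this light. For $R=1$ and
$S=0$, the matrices $F^\pm(t)=e^{-2t}E^\pm(t)(A_0+2)$ are primitives of
$e^{tP_0Q_0}$, and Lemma~\ref{le2.2} says that $1=Q_0F^\pm(0)P_0$. So the term
$1$ is absorbed as a constant of integration, and the right-hand side becomes
$Q_0F^\pm(t)P_0$. Formula \eqref{4.5} does this for all the Darboux steps at
once.

\begin{thebibliography}{xx}

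\bibitem{D} P.~A.~Deift, {\em Applications of a commutation formula},
Duke Math. J. {\bf 45} (1978), 267--310.

\bibitem{GI} F.~A.~Gr\"unbaum and P.~Iliev, {\em Heat kernel expansions on the
integers}, Math. Phys. Anal. Geom. {\bf 5} (2002), 183--200;
arXiv:math/0206089.

\bibitem{H} L.~Haine, {\em The spectral matrices of Toda solitons and the
fundamental solution of some discrete heat equations}, Ann. Inst. Fourier
(Grenoble) {\bf 55} (2005), 1765--1788.

\bibitem{HI} L.~Haine and P.~Iliev, {\em A rational analogue of the Krall
polynomials}, J. Phys. A: Math. Gen. {\bf 34} (2001), 2445--2457.

\bibitem{I1} P.~Iliev, {\em Finite heat kernel expansions on the real line},
arXiv:math-ph/0504046.

\bibitem{I2} P.~Iliev, {\em Heat kernel expansions on the integers and the Toda
lattice hierarchy}, Selecta Math. (N.S.) {\bf 13} (2007), 497--530;
arXiv:math-ph/0605079.

\bibitem{PSG} A.~M.~Pupasov, B.~F.~Samsonov and U.~G\"unther, {\em Exact
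propagators for SUSY partners}, J. Phys. A: Math. Theor. {\bf 40} (2007),
10557--10587.

\bibitem{UT} K.~Ueno and K.~Takasaki, Toda lattice hierarchy, in: {\em Group
Representations and Systems of Differential Equations (Tokyo, 1982)},
Adv. Stud. Pure Math. {\bf 4}, North-Holland, Amsterdam, 1984, 1--95.

\bibitem{W} G.~N.~Watson, {\em A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
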